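# Certainty-Equivalence Model Predictive Control: Exact Stability Margin and Competitive Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract—** Certainty-equivalence model predictive control (CE-MPC) plans with a nominal model and ignores its error. Existing guarantees for nonlinear systems are sufficient conditions and upper bounds. This paper determines the worst case exactly for input-constrained systems described by a cost-controllability constant, a Lipschitz constant, and a proportional mismatch level. For every horizon, one explicit inequality gives the stability boundary, and one formula gives the smallest valid competitive ratio against the infinite-horizon oracle. Neither requires regularity of the optimizer. The loss due to mismatch is linear, log-linear, or a fractional power of the mismatch level, and no controller can improve these orders. For smooth systems with regular optimizers, including input-constrained linear quadratic control, the loss on bounded sublevel sets is quadratic, uniformly in the horizon.

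**Index Terms—** Predictive control, model mismatch, competitive ratio, worst-case analysis, perturbation analysis.

## I. Introduction

Model predictive control (MPC) is usually run with a model that is known to be inexact. The simplest response, CE-MPC, optimizes over the nominal model and leaves the error to feedback. Its quality is measured by the *competitive ratio*: its cost on the true plant, divided by the infinite-horizon optimal cost of that plant.

Without mismatch, MPC without terminal ingredients is well understood through relaxed dynamic programming [3]. Grüne [4] reduced the guaranteed decrease of the value function to a linear program and turned solutions of that program into counterexamples. The program was solved in closed form in [5].

Stability under small proportional model errors was proved in [6], [7]. Liu, Shi, and De Schutter [1, Theorem 2] bounded the competitive ratio by an expression of the form $(1+\beta_N)/(1-\epsilon_N-\alpha_N)$, where $N$ is the horizon. They assume a constraint qualification, second-order conditions, and a separable sensitivity bound. Their horizon term $\epsilon_N$ is $O(1/N)$. Their mismatch terms $\alpha_N,\beta_N$ are of first order, with coefficients that grow exponentially in $N$ when the Lipschitz constant exceeds one.

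The strongest results known to us are those of Moldenhauer et al. [2]. For quadratic costs, they remove the regularity assumptions and obtain bounds that are uniform in $N$, by truncating the prediction and bounding the tail through cost controllability. These results are again sufficient conditions and upper bounds.

A smaller, quadratic loss is known for unconstrained linear quadratic control [8], [9]. A related higher-order effect for smooth unconstrained stochastic problems appears in [10]. Three questions remain:

1. *Exactly which horizons and mismatch levels guarantee stability?*
2. *What is the smallest valid competitive ratio, and can another controller do better?*
3. *When is the loss quadratic for nonlinear, input-constrained systems?*

This paper makes the following contributions.

1. We find the exact worst-case stability boundary (Theorem 1).
2. We find the exact worst-case competitive ratio (Theorem 2). Within this system class, no analysis can give a smaller bound.
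3. We identify the order of the loss (Corollary 1), and show that it is optimal among all controllers (Theorem 3).
4. Under the sensitivity bound used in [1], we improve the loss from first to second order on bounded sublevel sets, with a constant independent of $N$ (Theorem 4).

The inequalities behind the upper bounds are those of [4], applied along a perturbed trajectory as in [2]. The new steps are to solve the resulting nonlinear extremal problem and to realize its solution by a system.

Sections II and III give the setting. Section IV contains the perturbation analysis, Section V the main results, and Section VI two case studies. Section VII concludes. Proofs are in the appendices.

## II. Preliminaries

### A. Notation

We write $t_+=\max\{t,0\}$. The Euclidean norm is $|\cdot|$, and $\|\cdot\|$ is a fixed norm on the state space. The space of square-summable sequences is $l_2$. Throughout, $\gamma>1$, $L>0$, $\varepsilon\in[0,1)$, and $c\in(0,\infty]$ are constants, and
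$$\rho:=1-1/\gamma,\qquad s:=\sqrt\rho .$$

### B. Infinite-horizon Optimal Control

Consider $x_{t+1}=f(x_t,u_t;\theta)$ with $x_t\in\mathbb R^n$ and $u_t\in\mathcal U$, where $\mathcal U\subseteq\mathbb R^m$ is closed and contains $0$. The nominal and true parameters are $\hat\theta$ and $\theta^*$. We abbreviate
$$f(x,u):=f(x,u;\hat\theta),\qquad g(x,u):=f(x,u;\theta^*).$$
The cost of an input sequence or policy $\mathbf u$ under model $\theta$ is $J_\infty(x;\mathbf u,\theta)=\sum_{t\ge0}\ell(x_t,u_t)$. Its infimum is $V_\infty(x;\theta)$. The oracle cost is $V_\infty(x;\theta^*)$.

**Assumption 1 (Costs).** $\ell(x,u)=\ell_x(x)+\ell_u(u)$. The function $\ell_u$ is continuous, nonnegative, and coercive, with $\ell_u(0)=0$. Moreover, $\ell_x(0)=0$, $\ell_x(x)\ge m_\ell\|x\|^2$ for some $m_\ell>0$, and $\sqrt{\ell_x}$ is $1$-Lipschitz for $\|\cdot\|$.

This covers $\ell_x(x)=x^\top Qx$ with the $Q$-norm. It also covers the smooth strongly convex costs of [1], after rescaling the Euclidean norm. It implies
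$$\sqrt{\ell(y,u)}\le\sqrt{\ell(x,u)}+\|x-y\|. \tag{1}$$

**Assumption 2 (Dynamics).** The map $f$ is continuous, $f(0,0)=0$, and $\|f(x,u)-f(y,u)\|\le L\|x-y\|$ for all $x,y$ and $u\in\mathcal U$. Whenever $\ell(x,u)<c$,
$$\|g(x,u)-f(x,u)\|\le\varepsilon\sqrt{\ell(x,u)}. \tag{2}$$

Condition (2) is the error-matching property of [1, Proposition 1].

## III. Problem Formulation

For $N\ge1$, CE-MPC solves
$$V_N(x):=\min_{u_0,\dots,u_{N-1}\in\mathcal U}\ \sum_{k=0}^{N-1}\ell(x_k,u_k)+\ell_x(x_N),\qquad x_0=x,\quad x_{k+1}=f(x_k,u_k).$$
The minimum exists by coercivity. With $V_0=\ell_x$, the value $V_N$ is nondecreasing in $N$. Let $\mu_N(x)$ be the first input of any minimizer. The closed loop is $x_{t+1}=g(x_t,\mu_N(x_t))$. Define
$$\bar V_N:=\min\{V_N,c\},\qquad \mathcal X_N:=\{x: V_N(x)<c\}.$$

**Assumption 3 (Cost Controllability).** $\bar V_i(x)\le\gamma\ell_x(x)$ for all $x$ and all $i$.

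For $c=\infty$ this is global cost controllability. If $V_i\le\gamma\ell_x$ is known only on $\{\ell_x\le c_0\}$, the assumption holds for every finite $c$ after replacing $\gamma$ by $\max\{\gamma,c/c_0\}$, as in [11].

Let $\mathcal P$ be the class of all problems, of any dimension, that satisfy Assumptions 1–3 with the given $(\gamma,L,\varepsilon)$ and with $\ell_x=\|\cdot\|^2$. The quantity to be determined is
$$\mathcal R_N^\star:=\sup_{\mathcal P}\ \sup_{0\ne x\in\mathcal X_N}\frac{J_\infty(x;\mu_N,\theta^*)}{V_\infty(x;\theta^*)}.$$

## IV. Perturbation Analysis of the MPC Value Function

Assumptions 1–3 hold throughout this section.

### A. Preparatory Analysis

Set $\gamma_0=1$, and define $\gamma_i$ for $i\ge1$ by one of two rules.

- **(G)** For general costs, with $L\ge s$: $\gamma_i=\gamma$.
- **(S)** For $\ell_x=\|\cdot\|^2$, with any $L$: $\gamma_i=\min\{\gamma,\,1+L^2\gamma_{i-1}\}$.

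The rules agree when $L^2\ge\gamma-1$. The requirement $L\ge s$ can always be met by increasing $L$.

**Lemma 1.** Every nominal trajectory $(y_j,u_j)$ satisfies
$$\bar V_N(y_0)\le\sum_{j<k}\ell(y_j,u_j)+\gamma_{N-k}\,\ell_x(y_k),\qquad 0\le k\le N. \tag{3}$$

Define
$$\lambda_i:=\sqrt{(\gamma_i-1)/\gamma_{i-1}},\qquad b_0:=1,\qquad b_{j+1}:=\lambda_{N-j}b_j\quad(0\le j<N).$$
Then $\lambda_i\le L$ for $i\ge2$, and under (S) also for $i=1$. Since $\gamma_i=1+\lambda_i^2\gamma_{i-1}$,
$$\sum_{j<k}b_j^2+\gamma_{N-k}b_k^2=\gamma_N,\qquad 0\le k\le N. \tag{4}$$
Thus $(b_j)$ is the profile that makes all the inequalities (3) tight. Under (G), $b_j=s^j$ for $j<N$, and $b_N^2=\gamma\rho^N$.

### B. One-step-ahead State Perturbation

For $q,d\ge0$, let
$$\Phi(q,d):=\sum_{j=0}^{N-1}\big(b_jq-L^jd\big)_+^2 .$$

**Proposition 1 (Extremal State Perturbation).** If $\|x-y\|\le d$ and $\bar V_N(y)\ge\gamma_Nq^2$, then $V_{N-1}(x)\ge\Phi(q,d)$.

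The function $\Phi(\cdot,\varepsilon)$ vanishes on $[0,\varepsilon]$ and then increases strictly to infinity. Hence there are unique numbers $p>\varepsilon$ and $\kappa$ with
$$\Phi(p,\varepsilon)=\gamma_N-1,\qquad 1-\kappa=\gamma_N(1-p^2). \tag{5}$$
Equivalently, $\kappa=\Psi(p)$, where
$$\Psi(q):=\gamma_Nq^2-\Phi(q,\varepsilon)=b_N^2q^2+\sum_{j<N}\Big[b_j^2q^2-(b_jq-L^j\varepsilon)_+^2\Big]. \tag{6}$$
Each term on the right is nonnegative and nondecreasing in $q$.

**Proposition 2 (One-step Bound).** Let $a\ge0$. If $V_{N-1}(x)\le(\gamma_N-1)a^2$ and $\|x-y\|\le\varepsilon a$, then
$$\bar V_N(y)\le V_{N-1}(x)+\kappa a^2 .$$

### C. Model Perturbation

For $a_0,\dots,a_N\ge0$, put $e_0=0$ and $e_{j+1}=Le_j+\varepsilon a_j$. Define
$$\nu:=\min\Big\{\sum_{j=0}^Na_j^2\ :\ \sum_{j<k}(a_j+e_j)^2+\gamma_{N-k}(a_k+e_k)^2\ge\gamma_N\ \text{ for }0\le k\le N\Big\}. \tag{7}$$
The constraint $k=0$ forces $a_0\ge1$, and $a_j=b_j$ is feasible by (4). So $1\le\nu\le\gamma_N$.

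**Proposition 3 (Model Perturbation).** For every $x$,
$$\bar V_N(x)\le\min\{\gamma_N/\nu,\ 1+\kappa\}\,V_\infty(x;\theta^*).$$

## V. Stability and Performance Analysis

### A. The Exact Worst Case

**Theorem 1 (Exact Stability Boundary).**

1. Let Assumptions 1–3 hold, and suppose that
$$\sum_{j=0}^{N-1}\big(b_j-L^j\varepsilon\big)_+^2>\gamma_N-1, \tag{8}$$
which is equivalent to $p<1$ and to $\kappa<1$. Then $\mathcal X_N$ is invariant for the closed loop, and for $x_0\in\mathcal X_N$,
$$V_N(x_t)\le p^{2t}V_N(x_0),\qquad J_\infty(x_0;\mu_N,\theta^*)\le\frac{V_N(x_0)}{1-\kappa}.$$
In particular, the origin is exponentially stable.
2. Use rule (S). If (8) fails, then $\mathcal R_N^\star=\infty$. If the reverse inequality is strict, some problem in $\mathcal P$ has a nonzero closed-loop equilibrium.

**Theorem 2 (Exact Competitive Ratio).**

1. Let Assumptions 1–3 and (8) hold. For all $x\in\mathcal X_N$,
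$$J_\infty(x;\mu_N,\theta^*)\le\frac{\min\{\gamma_N/\nu,\ 1+\kappa\}}{1-\kappa}\,V_\infty(x;\theta^*).$$
2. Under rule (S) and (8),
$$\boxed{\ \mathcal R_N^\star=\frac{1}{\nu\,(1-p^2)}\ }\qquad\text{and}\qquad \frac1{1-\kappa}\le\mathcal R_N^\star\le\frac{1+\kappa}{1-\kappa}. \tag{9}$$

The second items of both theorems remain true if $\mathcal P$ is restricted to $c=\infty$, $\ell=|x|^2+u^2$, $\mathcal U=[-\bar u,\bar u]$, and $C^\infty$ dynamics.

By (9), the scalar equation (5) alone determines $\mathcal R_N^\star-1$ within a factor of two.

**Remark 1 (Consistency).** For $\varepsilon=0$ we have $\nu=\gamma_N$, and rule (G) gives $\kappa=(\gamma-1)\rho^N/(1-\rho^N)$. Then $1-\kappa$ is the suboptimality index of [5] for constant bounds and $N+1$ stage costs.

**Remark 2 (Horizon).** Under (G), $\Phi$ is nondecreasing in $N$. Hence a longer horizon never worsens (8) or the bound $(1+\kappa)/(1-\kappa)$, in contrast with the bound in [1]. If $L>s$, $\varepsilon>0$, and (8) holds, both stop changing once $N\ge\ln(1/\varepsilon)/\ln(L/s)$.

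### B. Order of the Loss

Define
$$\omega(\varepsilon):=\sum_{j\ge0}s^j\min\{s^j,L^j\varepsilon\},\qquad E:=\gamma\rho^N+2\omega(\varepsilon).$$

**Corollary 1.** Let $L\ge s$. If Assumptions 1–3 hold and $E<1$, then $\kappa\le E$ under rule (G), and the competitive ratio is at most $(1+E)/(1-E)$. Conversely, $\mathcal R_N^\star\ge1+\rho E/(6\gamma)$ always holds. As $\varepsilon\to0$,
$$\omega(\varepsilon)\asymp\begin{cases}\varepsilon,&sL<1,\\ \varepsilon\ln(1/\varepsilon),&sL=1,\\ \varepsilon^{\alpha},\quad\alpha=\dfrac{\ln(1/\rho)}{\ln(L/s)}<1,&sL>1.\end{cases}$$

An upper bound of order $\omega$ can also be obtained by optimizing the truncation index in [2]. Corollary 1 shows that this order is attained. The next result shows that robust or adaptive designs cannot avoid it, even in one dimension.

**Theorem 3 (Lower Bound for Every Controller).** Let $L\ge s$. There are a scalar family $f(x,u;\theta)$ and a state $x_0$ with the following properties.

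1. With $\hat\theta=0$, $\mathcal U=[-1,1]$, and $\ell=x^2+u^2$, Assumptions 1–3 hold for $c=\infty$ and $|\theta^*|\le\varepsilon$. The family is $3$-Lipschitz in $u$.
2. For every $\varepsilon\in(0,1)$, every deterministic controller has competitive ratio at least $1+\rho\,\omega(\varepsilon)/(76\gamma^2)$ at $x_0$ for one of $\theta^*=\pm\varepsilon$. This holds even if $\theta^*$ is revealed after the first input.

### C. Smooth Systems

For a fixed smooth system on a bounded set, the order improves.

**Assumption 4 (Smoothness).** The level $c$ is finite and $0\in\operatorname{int}\mathcal U$. The map $f$ is $C^2$ jointly in $(x,u,\theta)$, with $f(0,0;\theta)=0$. The costs $\ell_x,\ell_u$ are $C^2$ and strongly convex.

For small $\varepsilon_\theta$ and $|\theta^*-\hat\theta|\le\varepsilon_\theta$, condition (2) then holds automatically with $\varepsilon=C_0\varepsilon_\theta$, for some constant $C_0$. Let $\mathcal R_N(\varepsilon_\theta)$ be the supremum of the competitive ratio over these $\theta^*$ and over $0\ne x\in\mathcal X_N$.

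We consider two regularity conditions. Each is required for all $N$ and $x\in\mathcal X_N$, with uniform constants.

- **(P)** For $\theta$ near $\hat\theta$, the $N$-step problems have minimizers with $u_0^\star(x;\hat\theta)=\mu_N(x)$ and $|u_k^\star(x;\theta)-u_k^\star(x;\hat\theta)|\le H|\theta-\hat\theta||x|$ for all $k$.
- **(Q)** There is a nominal optimal sequence $\mathbf u^\infty$ such that $J_\infty(x;\mathbf u,\hat\theta)\ge V_\infty(x;\hat\theta)+\sigma\sum_k|u_k-u_k^\infty|^2$ for all admissible $\mathbf u$, where $\sigma>0$.

Condition (P) is the conclusion of [1, Corollary 4], on which the ratio bound of [1] rests.

**Theorem 4 (Second-order Performance).** Let Assumptions 1–4 hold. There are $C,N_1,\varepsilon_1>0$ such that, for all $N\ge N_1$ and $\varepsilon_\theta\le\varepsilon_1$:

1. $\mathcal R_N(\varepsilon_\theta)-1\le C\,[\mathcal R_N(0)-1+\varepsilon_\theta]$;
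2. under (P), $\mathcal R_N(\varepsilon_\theta)-1\le C\,[\rho^N+\varepsilon_\theta^2]$;
3. under (Q), $\mathcal R_N(\varepsilon_\theta)-1\le C\,[\mathcal R_N(0)-1+\varepsilon_\theta^2]$.

Here $\mathcal R_N(0)-1=O(\rho^N)$ by Corollary 1. Since $\mathcal R_N(\varepsilon_\theta)\ge\mathcal R_N(0)$, the horizon term in items 1 and 3 is optimal up to a constant for each individual system. Section VI shows that the powers of $\varepsilon_\theta$ are optimal. We do not claim that $\rho^N$ is optimal in item 2.

## VI. Case Studies

### A. Nonlinear Systems

Take $\gamma=L=2$ and $\ell=|x|^2+|u|^2$. Condition (8) becomes
$$\sum_{j<N}(2^{-j/2}-2^j\varepsilon)_+^2>1.$$
It never holds for $N=1$. The exact margin is $\varepsilon\approx0.1180$ for $N=2$, and $\varepsilon\approx0.1182$ for every $N\ge3$. The worst-case loss due to mismatch is of order $\varepsilon^{2/3}$.

For errors $|g-f|\le\delta(|x|+|u|)$, Theorem 1 therefore gives stability for $\delta\le0.083$ and all $N\ge2$. The undiscounted infinite-horizon condition of [2, Theorem 1] allows $\delta$ up to about $0.004$.

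Smoothness alone does not give a quadratic loss. Let $x^+=\chi(x)(2-u^2+\theta u)$, with $|u|\le1$ and $\hat\theta=0$. Here $\chi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,3]$ and to $1$ on $[4,\infty)$. Start at $x_0=4$. Any first input with $\theta^*u_0\ge0$ leads to a cost of at least $18$, whereas the oracle pays at most $17+(1-|\theta^*|)^2$. So item 1 of Theorem 4 is sharp.

### B. Linear Quadratic Predictive Control

**Corollary 2.** Let $f(x,u;\theta)=A(\theta)x+B(\theta)u$, with $A,B$ of class $C^2$ and $(A(\hat\theta),B(\hat\theta))$ stabilizable. Let $\ell=x^\top Qx+u^\top Ru$ with $Q,R\succ0$, and let $\mathcal U$ be closed and convex with $0$ in its interior. For every finite $c$ there is $\rho<1$ such that
$$\mathcal R_N(\varepsilon_\theta)\le1+C(\rho^N+\varepsilon_\theta^2)$$
for all large $N$ and small $\varepsilon_\theta$.

*Proof.* A stabilizing linear feedback is admissible near the origin, so Assumption 3 holds for some $\gamma$. The function $J_\infty(x;\mathbf u,\hat\theta)-\lambda_{\min}(R)\sum_k|u_k|^2$ is convex on the convex set of admissible sequences of finite cost. This gives (Q), and Theorem 4 applies. ∎

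This improves the first-order bound of [1, Corollary 7], and it needs no constraint qualification.

The square is optimal. Consider $x^+=\theta x+u$ with $|u|\le1$, $Q=R=1$, $x_0=1$, and $\theta^*=\pm\varepsilon_\theta$, where $\varepsilon_\theta\le1$. Any first input with $\theta^*u_0\ge0$ leads to a cost of at least $1+\varepsilon_\theta^2$. The inputs $-\theta^*/2,\,-(\theta^*)^2/2,\,0,\dots$ cost at most $1+3\varepsilon_\theta^2/4$.

## VII. Conclusions and Future Work

The worst-case stability boundary and competitive ratio of CE-MPC have been determined for all values of $(\gamma,L,\varepsilon,N)$. Under regularity of the optimizer, the loss due to mismatch is quadratic, uniformly in the horizon.

The exact formulas concern a class with no bound on the dimension or on the input gain. If these are bounded, the constants may improve, although Theorem 3 shows that the order $\omega(\varepsilon)$ persists already for scalar systems with input gain $3$. The constant in Theorem 4 depends on the system and the sublevel set, and it is not explicit. State constraints are not treated.

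## Appendix A: Details of Section IV

### A. Proof of Lemma 1

The dynamic programming inequality survives truncation at $c$:
$$\bar V_i(x)\le\ell(x,u)+\bar V_{i-1}(f(x,u)). \tag{10}$$
Also, $\bar V_i\le\gamma_i\ell_x$. Under (G), this is Assumption 3. Under (S), it follows by induction from Assumption 3 and from (10) with $u=0$, because $\|f(x,0)\|\le L\|x\|$. Iterating (10) gives (3). ∎

### B. Proof of Proposition 1

Assume $q>0$. Take an optimal trajectory for $V_{N-1}(x)$, and denote its stage costs by $a_0^2,\dots,a_{N-1}^2$, the last being the terminal term. Apply the same inputs from $y$. The two trajectories are at distance at most $L^jd$ at step $j$. Put
$$\beta_j=(a_j+L^jd)^2,\qquad\beta_j^*=b_j^2q^2.$$
By (1) and (3),
$$\sum_{j<k}\beta_j+\gamma_{N-k}\beta_k\ge\gamma_Nq^2,\qquad0\le k<N.$$
By (4), the sequence $\beta^*$ satisfies these relations with equality.

Let $D_k=\sum_{j\le k}(\beta_j-\beta_j^*)$ and $D_{-1}=0$. Subtraction gives $D_k\ge(1-1/\gamma_{N-k})D_{k-1}$. Hence every $D_k$ is nonnegative.

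The function $\phi_j(\beta)=(\sqrt\beta-L^jd)_+^2$ has the nondecreasing derivative $(1-L^jd/\sqrt\beta)_+$, so it is convex. The slopes
$$\tau_j:=\phi_j'(\beta_j^*)=\big(1-L^jd/(b_jq)\big)_+$$
are nonincreasing in $j$, because $b_{j+1}\le Lb_j$ for $j\le N-2$. Put $\tau_N=0$. Convexity and summation by parts give
$$V_{N-1}(x)=\sum_{j<N}\phi_j(\beta_j)\ge\Phi(q,d)+\sum_{j<N}\tau_j(\beta_j-\beta_j^*)=\Phi(q,d)+\sum_{k<N}(\tau_k-\tau_{k+1})D_k\ge\Phi(q,d).$$
∎

### C. Proof of Proposition 2

If $a=0$, then $x=y=0$. Otherwise, write $\bar V_N(y)=\gamma_Nq^2a^2$. Proposition 1 and homogeneity give
$$a^2\Phi(q,\varepsilon)\le V_{N-1}(x)\le(\gamma_N-1)a^2.$$
Thus $q\le p$, and $\bar V_N(y)-V_{N-1}(x)\le a^2\Psi(q)\le a^2\Psi(p)=\kappa a^2$. ∎

### D. Proof of Proposition 3

Take any true trajectory $(x_j,u_j)$ from $x\neq0$ with finite cost $J$ and stage costs $a_j^2$. Both factors in the claim are at least one, so we may assume $J<c$. Then (2) applies at every step.

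*First factor.* Apply the same inputs to the nominal model. By Assumption 2, the resulting state is within $e_j$ of $x_j$. By (1) and (3), the sequence $(a_j)$ satisfies the constraints of (7) with $\bar V_N(x)$ on the right-hand side. Homogeneity gives $J\ge\nu\bar V_N(x)/\gamma_N$.

*Second factor.* We claim that
$$\bar V_N(x_j)\le(1+\kappa)a_j^2+V_{N-1}(x_{j+1}).$$
If $V_{N-1}(x_{j+1})>(\gamma_N-1)a_j^2$, this follows from $\bar V_N(x_j)\le\gamma_Na_j^2$. Otherwise, Proposition 2 gives $\bar V_N(f(x_j,u_j))\le V_{N-1}(x_{j+1})+\kappa a_j^2$, and the claim follows from (10) and $\bar V_{N-1}\le\bar V_N$.

The left side of the claim is at most $c$, so $V_{N-1}$ may be replaced by $\bar V_N$. Sum over $j$ and use $\bar V_N(x_j)\le\gamma_Na_j^2\to0$. This gives $\bar V_N(x)\le(1+\kappa)J$. ∎

## Appendix B: Details of Sections V-A and V-B

### A. Proof of the First Items of Theorems 1 and 2

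Let $x\in\mathcal X_N$, $u=\mu_N(x)$, and $a^2=\ell(x,u)<c$. Then
$$V_{N-1}(f(x,u))=V_N(x)-a^2\le(\gamma_N-1)a^2.$$
Proposition 2 and (5) yield
$$\bar V_N(g(x,u))\le V_N(x)-(1-\kappa)a^2\le p^2V_N(x)<c.$$
Hence the truncation is inactive, and $g(x,u)\in\mathcal X_N$. Iteration gives the decay, and summation gives $J_\infty\le V_N/(1-\kappa)$. Combining this with Proposition 3 proves Theorem 2, item 1. ∎

### B. Proof of the Second Items of Theorems 1 and 2

Use rule (S), the Euclidean norm, $\ell=|x|^2+u^2$, and $c=\infty$. Fix $q\in(\varepsilon,p)$ with $q\le1$, an integer $T\ge1$, and a small $\eta>0$. Let $(a_j)$ be a minimizer of (7), with its associated sequence $(e_j)$.

The system below has two branches. CE-MPC follows one and decays at rate $q$. The oracle follows the other and pays about $\nu$.

*Step 1: Dynamics under zero input.* The state coordinates are grouped into chains. A chain of depth $i$ has coordinates $\xi_0,\dots,\xi_i$, and $\xi_0$ is its *head*. Under $u=0$,
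$$\xi_0^+=0,\qquad\xi_{j+1}^+=r_j(\xi_j).$$
We identify each head with its unit vector, and write $x[h]$ for the corresponding coordinate. There are two kinds of chains.

- For $0\le t\le T$, there is a chain of depth $N$ with head $h_t$ and ramps $r_j(\xi)=\big(q^tb_{j+1}-L(q^tb_j-\xi)_+\big)_+$.
- For $1\le k\le N$, there is a chain of depth $N-k$ with head $o_k$ and $r_j(\xi)=\lambda_{N-k-j}\xi$.

Since $\lambda_i\le L$, in a chain of depth $i$ each $r_j$ is $L$-Lipschitz and satisfies $|r_j(\xi)|\le\lambda_{i-j}|\xi|$. Induction gives two facts.

- **(F1)** For $d\ge0$, a value $q^t-d\geq0$ in $h_t$ becomes $(q^tb_j-L^jd)_+$ after $j\le N$ steps down its chain.
- **(F2)** A value $\xi$ in $o_k$ generates total cost $\gamma_{N-k}\xi^2$ as it passes down its chain.

*Step 2: Nonzero inputs.* Each nonzero input is a *switch*, with a source head and a target head. A switch sets the coordinate following its source to zero and writes a specified value into its target. All other coordinates evolve as under $u=0$.

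| Input | Source | Target | Value written | Mismatch $g-f$ |
|---|---|---|---|---|
| $v_t$, $0\le t<T$ | $h_t$ | $h_{t+1}$ | $q^t(q-\varepsilon)$ | $\varepsilon\,x[h_t]\,h_{t+1}$ |
| $w_0$ | $h_0$ | $o_1$ | $a_1+\varepsilon a_0$ | $-\varepsilon a_0\dfrac{x[h_0]+w_0u}{1+w_0^2}\,o_1$ |
| $w_k$, $1\le k<N$ | $o_k$ | $o_{k+1}$ | $a_{k+1}+\varepsilon a_k+L(x[o_k]-a_k)$ | $-\varepsilon\,x[o_k]\,o_{k+1}$ |

The switches are distinct positive numbers. Their squares are at most $\eta$, except that $a_0^2-1<w_0^2\le a_0^2-1+\eta$. For now, $\mathcal U$ consists of $0$ and the switches. There is no mismatch at $u=0$.

For each input, every coordinate of $f$ depends on at most one coordinate of $x$, and no coordinate of $x$ is used twice. Hence $f$ is $L$-Lipschitz. Under zero input, a value $\xi$ at position $j$ of a chain of depth $i$ generates cost at most $\gamma_{i-j}\xi^2\le\gamma\xi^2$. So Assumption 3 holds. Condition (2) is immediate, except for $w_0$, where it follows from the Cauchy–Schwarz inequality and $a_0^2\le1+w_0^2$. The problem therefore belongs to $\mathcal P$.

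*Step 3: The CE-MPC decision.* Let $x=q^th_t$ with $t<T$. By (F1), the plan $(v_t,0,\dots,0)$ costs at most
$$q^{2t}\big(1+\Phi(q,\varepsilon)\big)+\eta<\gamma_Nq^{2t}.$$
The inequality holds for small $\eta$, because $q<p$.

Every plan with another first input costs at least $\gamma_Nq^{2t}$. To see this, note that a value which has left a head moves down its chain regardless of later inputs. There are two cases.

- If the first input does not have source $h_t$, then (F1) and (4) give a cost of at least $\gamma_Nq^{2t}$.
- Otherwise, $t=0$ and the first input is $w_0$. Let $k\ge1$ be the first index with $u_k\ne w_k$, or $k=N$ if there is none. At each time $1\le j\le k$, the head $o_j$ holds $a_j+e_j$. By (F2), the cost is at least
$$1+w_0^2+\sum_{1\le j<k}(a_j+e_j)^2+\gamma_{N-k}(a_k+e_k)^2.$$
This is at least $\gamma_N$, by the constraints in (7).

Thus $\mu_N(q^th_t)=v_t$, and the true successor is $q^{t+1}h_{t+1}$.

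*Step 4: The ratio.* From $h_0$, CE-MPC pays at least $\sum_{t<T}q^{2t}$. On the true plant, the inputs $w_0,\dots,w_{N-1},0,\dots$ produce the states $a_1o_1,\dots,a_No_N,0,\dots$, at a cost of at most $\nu+N\eta$.

Let $\eta\to0$, then $T\to\infty$, then $q\uparrow\min\{p,1\}$. If $p\ge1$, this gives $\mathcal R_N^\star=\infty$. If $p<1$, it gives
$$\mathcal R_N^\star\ge\frac1{\nu(1-p^2)}=\frac{\gamma_N}{\nu(1-\kappa)}.$$
Together with Theorem 2, item 1, and $\nu\le\gamma_N$, this proves (9).

If $p>1$, take $q=1$. Keep only the chain of $h_0$ and the switch $v_0$, and set $h_1:=h_0$. Step 3 shows that $h_0$ is a closed-loop equilibrium.

*Step 5: Smooth version.* Replace each ramp by $\int r_j(\xi-\tau)\varphi(\tau)\,d\tau$, where $\varphi$ is a smooth probability density supported in $[0,\delta]$. The new ramp is smooth and $L$-Lipschitz, and it lies between $(r_j-L\delta)_+$ and $r_j$. The comparison in Step 3 is strict, so it persists for small $\delta$.

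Next, let $\mathcal U=[-\bar u,\bar u]$ contain the finite input set in its interior. Around each input $v$ of that set choose a small open interval $I_v$. The intervals have disjoint closures, and $u^2>a_0^2-1$ on $I_{w_0}$. Interpolate the dynamics and the mismatch formulas by a smooth partition of unity whose $v$-th weight equals one on $I_v$. Add a coordinate $\zeta^+=\chi(u)$, where $\chi$ is smooth, vanishes on the finite input set, and satisfies $\chi^2\ge\gamma$ outside the intervals.

Assumptions 1–3 are preserved, and $\zeta$ affects no other coordinate. A plan that uses an input outside the intervals costs more than $\gamma$. Every other plan acts on the original coordinates like a plan in Step 3. Hence CE-MPC selects an input in $I_{v_t}$, and Step 4 applies unchanged. ∎

### C. Proof of Corollary 1

For $b,d\ge0$,
$$b\min\{b,d\}\le b^2-(b-d)_+^2\le2b\min\{b,d\}.$$
Under (G), equation (6) gives $\Psi(1)\le E$. If $E<1$, then (8) holds and $\kappa\le\Psi(1)\le E$. Theorem 2 gives the upper bound.

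For the converse, use (S). We may assume $p<1$. Since $L\ge s$, we have $b_j\ge s^j$ and $\gamma_N\ge1+\rho$. Hence $p^2\ge1-1/\gamma_N\ge\rho/2$. Put $S=\sum_{j<N}s^j\min\{s^j,L^j\varepsilon\}$. Then $\kappa\ge p^2(\rho^N+S)$ by (6). Also $\omega(\varepsilon)\le S+\gamma\rho^N$, so $E\le3\gamma(\rho^N+S)$. Therefore $\mathcal R_N^\star-1\ge\kappa\ge\rho E/(6\gamma)$.

If $sL<1$, then $\varepsilon\le\omega(\varepsilon)\le\varepsilon/(1-sL)$. If $sL\ge1$, put $K=\lceil\ln(1/\varepsilon)/\ln(L/s)\rceil$. Then
$$\omega(\varepsilon)=\varepsilon\sum_{j<K}(sL)^j+\gamma\rho^K,\qquad\varepsilon(sL)^K\asymp\rho^K\asymp\varepsilon^\alpha,$$
with $\alpha=1$ when $sL=1$. The stated orders follow. ∎

### D. Proof of Theorem 3

Define the staircase
$$F(x)=\sup_{k\ge0}\big(s^{k+1}-L(s^k-x)_+\big)_+ .$$
It is $L$-Lipschitz and satisfies $0\le F(x)\le s|x|$. Moreover, $F(s^k)=s^{k+1}$, and $F=s$ on $[1,\infty)$. Set
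$$f(x,u;\theta)=F(x)+\min\{1,\ s(x-3)_+/3\}\,(2-s-u^2+\theta u),\qquad x_0=3+3/s.$$
The nominal map is $L$-Lipschitz in $x$ and satisfies $0\le f(x,u)\le s|x|$, which gives Assumption 3. The mismatch is at most $|\theta u|$, and the family is $3$-Lipschitz in $u$ for $|\theta|\le1$.

From $x_0$, the next state is $2-u_0^2+\theta u_0\in[0,3]$. After that, inputs have no effect on the state. The remaining optimal cost is $W(x)=\sum_{k\geq0}F^k(x)^2$, where $F^k$ is the $k$-th iterate. For $x\ge1$, $W(x)=x^2+\gamma-1$.

Given the controller's first input, choose $\theta^*=\pm\varepsilon$ with $\theta^*u_0\ge0$. The controller pays at least
$$x_0^2+u_0^2+(2-u_0^2)^2+\gamma-1\ge x_0^2+1+\gamma.$$
The oracle can use $u_0=-\operatorname{sign}\theta^*$ and pay $x_0^2+1+W(1-\varepsilon)$.

To bound this, let $d\ge0$. At $x=s^k-d$, the terms defining $F$ with index above $k$ are at most $s^{k+2}$. The others are at most $(s^{k+1}-Ld)_+$, because $L\ge s$. Hence
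$$F(s^k-d)\le s^{k+1}-\min\{Ld,\ (1-s)s^{k+1}\}.$$
By induction, $d_k:=s^k-F^k(1-\varepsilon)$ satisfies $\min\{L^k\varepsilon,(1-s)s^k\}\le d_k\le s^k$. Therefore
$$\gamma-W(1-\varepsilon)\ge\sum_ks^kd_k\ge(1-s)\,\omega(\varepsilon).$$
Finally, $1-s\ge1/(2\gamma)$ and $x_0^2+1+\gamma\le38\gamma/\rho$. ∎

## Appendix C: Details of Section V-C

We prove Theorem 4. Use rule (G), increasing $L$ to $s$ if necessary. The constants $C$ are independent of $N$, $x$, and $\varepsilon_\theta$. Choose $N_1$ and $\varepsilon_1$ so that $E\le1/2$, and let $|\theta-\hat\theta|\le\varepsilon_\theta$. Infinite-horizon minimizers exist whenever the value is finite, by coercivity, a diagonal argument, and Fatou's lemma.

### A. Uniform Decay

Theorem 1, applied with $\theta$ as the true parameter, gives
$$V_\infty(x;\theta)\le J_\infty(x;\mu_N,\theta)\le2\min\{c,\gamma\ell_x(x)\},\qquad x\in\mathcal X_N. \tag{11}$$
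A state with $\ell_x(x)<c/\gamma$ lies in every $\mathcal X_N$. Letting $N\to\infty$ in Theorem 1 and Corollary 1, we obtain for such states
$$V_\infty(x;\theta)\le\gamma'\ell_x(x),\qquad\gamma':=\frac{\gamma}{1-2\omega(\varepsilon)}\le2\gamma. \tag{12}$$

Consider an optimal trajectory of model $\theta$, for a finite or infinite horizon, with cost $T_0\le2c$. At most $2\gamma$ of its states have $\ell_x\ge c/\gamma$. At every other state, (12) shows that the remaining cost contracts by the factor
$$\rho':=1-1/\gamma'=\rho+2\omega(\varepsilon)/\gamma\le1-1/(2\gamma).$$
Consequently, its $k$-th stage cost is at most
$$C(\rho')^kT_0. \tag{13}$$

For $\varepsilon_\theta>0$, let $M=\lceil2\ln(1/\varepsilon_\theta)/\ln(1/\rho)\rceil$. By Corollary 1, $M\omega(\varepsilon)$ is bounded, and hence so is $(\rho'/\rho)^M$. Thus
$$(\rho')^N\le C\rho^{\min\{N,M\}}\le C(\rho^N+\varepsilon_\theta^2). \tag{14}$$

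### B. Local Regularity

The following is a parametric, discrete-time version of a classical result [12].

**Lemma 2.** There is $r>0$ such that $V_\infty$ and $\nabla_xV_\infty$ are $C^1$ on $\{|x|<r,\ |\theta-\hat\theta|<r\}$, and
$$|\nabla_xV_\infty|+|\partial_\theta\nabla_xV_\infty|\le C|x|.$$

*Proof.* The nominal linearization at the origin is stabilizable. Indeed, divide an optimal trajectory from $t\xi$ by $t$. By (12), these sequences are bounded in $l_2$. As $t\downarrow0$, a subsequence converges entrywise to a square-summable trajectory of the linearization from $\xi$.

For $z=(x_k,u_k)_k\in l_2$, put
$$J(z)=\sum_k\ell(x_k,u_k),\qquad\mathcal C(z;\theta)=\big(x_0,\ (x_{k+1}-f(x_k,u_k;\theta))_k\big).$$
By Assumption 4, the maps $\nabla J$, $\mathcal C$, and $D_z\mathcal C$ are $C^1$. Also, $\|\partial_\theta\mathcal C\|\le C\|z\|_{l_2}$ near the origin. Stabilizability makes $D_z\mathcal C(0;\hat\theta)$ surjective, and $\nabla^2J(0)$ is coercive. Hence the system
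$$\nabla J(z)=D_z\mathcal C(z;\theta)^*\pi,\qquad\mathcal C(z;\theta)=(x,0,0,\dots)$$
has an invertible linearization in $(z,\pi)$ at the origin.

The implicit function theorem gives a unique small solution $(z,\pi)(x,\theta)$, of class $C^1$. It vanishes at $x=0$, so it is $O(|x|)$. The $\theta$-derivative of the equations is $O(\|z\|_{l_2}+\|\pi\|_{l_2})$. Therefore $\partial_\theta(z,\pi)=O(|x|)$ as well.

For small $x$, every minimizer has $l_2$ norm $O(|x|)$ by (12), so its inputs are interior. By surjectivity, it has a Lagrange multiplier of size $O(|x|)$. It therefore equals the solution above. Thus $V_\infty=J(z(x,\theta))$, and differentiating the constraint gives $\nabla_xV_\infty=\pi_0$. ∎

### C. A Mixed-difference Estimate

Fix $x\in\mathcal X_N$. Call a plan *good* if, under $\hat\theta$ or $\theta^*$, it is optimal from step 1 on and costs at most $2\min\{c,\gamma\ell_x(x)\}$. Its horizon may be $N$ or infinite.

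By (13), there is a fixed $k_0$ such that every good plan has $|x_{k_0}|\le r/4$. Its first $k_0$ inputs form a vector $\mathbf u$ with $|\mathbf u|\le C|x|$. Increase $N_1$ so that $N_1>k_0$, and so that good $N$-step plans end with $\ell_x(x_N)<c/\gamma$. Decrease $\varepsilon_1$ below $r$, and so that changing the model moves $x_{k_0}$ by at most $r/4$.

Let $\psi$ be a smooth cutoff, equal to one on $\{|x|\le r/2\}$ and supported in $\{|x|<r\}$. For $\mathbf u\in\mathbb R^{mk_0}$, define
$$G(\mathbf u;\theta)=\sum_{k<k_0}\ell(x_k,u_k)+\psi(x_{k_0})V_\infty(x_{k_0};\theta),\qquad\Gamma(\mathbf u;\theta)=G(\mathbf u;\theta)-V_\infty(x;\theta),$$
where the states follow model $\theta$. If $\mathbf u$ comes from a good plan, the cutoff is inactive for both $\hat\theta$ and $\theta^*$. Then $\Gamma(\mathbf u;\theta)\ge0$ is the excess cost of using $\mathbf u$ and continuing optimally.

By the chain rule and Lemma 2, each term of $\partial_\theta\nabla_{\mathbf u}G$ is bounded on bounded sets by $C|x_k|$ or $C|\partial_\theta x_k|$, for some $k\le k_0$. Both $x_k$ and $\partial_\theta x_k$ are $C^1$ functions that vanish at $(x,\mathbf u)=0$. Hence
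$$|\partial_\theta\nabla_{\mathbf u}G|\le C(|x|+|\mathbf u|).$$
Integrating over the segments in $\mathbf u$ and $\theta$ gives, for $\mathbf u,\mathbf u'$ from good plans,
$$\Gamma(\mathbf u;\theta^*)\le\Gamma(\mathbf u';\theta^*)+\Gamma(\mathbf u;\hat\theta)-\Gamma(\mathbf u';\hat\theta)+C\varepsilon_\theta|x|\,|\mathbf u-\mathbf u'|. \tag{15}$$

### D. Proof of Theorem 4

Define the one-step loss on the true plant by
$$\mathcal A(x)=\ell(x,\mu_N(x))+V_\infty\big(g(x,\mu_N(x));\theta^*\big)-V_\infty(x;\theta^*).$$
If $\mathbf u$ comes from a good plan and starts with $\mu_N(x)$, then $\mathcal A(x)\le\Gamma(\mathbf u;\theta^*)$.

*Items 1 and 3.* Take $\mathbf u$ from the plan that applies $\mu_N(x)$ and then continues optimally for the nominal infinite-horizon problem. Take $\mathbf u'$ from an oracle plan. Both plans are good by (11), and
$$\Gamma(\mathbf u';\theta^*)=0,\qquad\Gamma(\mathbf u;\hat\theta)\le J_\infty(x;\mu_N,\hat\theta)-V_\infty(x;\hat\theta)\le C\big(\mathcal R_N(0)-1\big)|x|^2.$$
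Since $|\mathbf u-\mathbf u'|\le C|x|$, inequality (15) gives
$$\mathcal A(x)\le C\big[\mathcal R_N(0)-1+\varepsilon_\theta\big]|x|^2.$$

Under (Q), we use the standard second-order growth argument [13]. The condition gives
$$\sqrt\sigma\,|\mathbf u-\mathbf u'|\le\Gamma(\mathbf u;\hat\theta)^{1/2}+\Gamma(\mathbf u';\hat\theta)^{1/2}.$$
Young's inequality in (15) then yields
$$\mathcal A(x)\le2\Gamma(\mathbf u;\hat\theta)+C\varepsilon_\theta^2|x|^2\le C\big[\mathcal R_N(0)-1+\varepsilon_\theta^2\big]|x|^2.$$

*Item 2.* Take $\mathbf u$ and $\mathbf u'$ from the $N$-step minimizers in (P), for $\hat\theta$ and $\theta^*$ respectively. These plans are good, and $|\mathbf u-\mathbf u'|\le C\varepsilon_\theta|x|$. Continue each plan optimally after step $N$. Since the $N$-step value is at most $V_\infty$, relations (12) and (13) give
$$\Gamma(\mathbf u;\hat\theta)+\Gamma(\mathbf u';\theta^*)\le C(\rho')^N|x|^2.$$
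By (14) and (15), $\mathcal A(x)\le C[\rho^N+\varepsilon_\theta^2]|x|^2$.

*Summation.* The closed loop stays in $\mathcal X_N$, and $V_\infty(x_t;\theta^*)\to0$ by (11). Telescoping gives the performance-difference identity [14]:
$$J_\infty(x_0;\mu_N,\theta^*)-V_\infty(x_0;\theta^*)=\sum_{t\ge0}\mathcal A(x_t).$$
By (11), $\sum_t|x_t|^2\le C\ell_x(x_0)\le CV_\infty(x_0;\theta^*)$. The three claims follow. ∎
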